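\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Weak polynomial limits and the spectra\\ of Sidon automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ryzhikov's theorem that the planar shift has
continuum many tensor roots which are Sidon automorphisms with simple,
singular and mutually singular spectra. The roots are given by an explicit
formula with one real parameter. Their spectra are separated by weak limits
of polynomials, found from a single count that uses only the uniqueness of
decimal notation. The same count gives the polynomial rigidity of all simple
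Sidon automorphisms.

Bibliography: 12 titles.
\end{abstract}

\section{Introduction}

\head{A weak form of polynomial rigidity.}
Let $T$ be a unitary operator with a cyclic vector $f$, and let $Q_j$ be
Laurent polynomials. We are interested in the two relations
\[
 Q_j(T)f\to_w f \qquad\text{and}\qquad Q_j(T)f\to_w 0 .
\]
With norm convergence in place of weak convergence, they are the polynomial
rigidity and polynomial mixing of Ryzhikov \cite{R24}. The weak relations
are enough for spectral purposes: if one operator satisfies the first and
another satisfies the second, then their spectral measures are mutually
singular. The operators $Q_j(T)$ need not be uniformly bounded.

\head{Tensor roots and the group property of the spectrum.}
The main result of \cite{R24}, Theorem~5.1 there, provides a continuum of
Sidon automorphisms of an infinite measure space with simple, mutually
singular spectra. All their products are dissipative, and their Cartesian
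squares are isomorphic to a nonzero shift of $\R^2$. The result is connected
with Thouvenot's problem on tensor roots \cite{R18}; metrically
non-isomorphic roots of the shift had appeared in \cite{R20}. It also gives
spectra without Kolmogorov's group property (see \cite{KS} for early examples).
We prove it in full, including the singularity of every spectrum in the
family, as Theorem~\ref{main}. The proof occupies \S\S2--5 and uses only
basic measure theory and the spectral theorem.

\head{Earlier proofs.}
The classical approach to singularity for rank one automorphisms goes through
Riesz products \cite{B,DE,KR}. It descends from criteria such as that of
Peyri\`ere \cite{P}, which separate two measures by functions having
different means. In \cite{R24}, the norms of $Q_j(T)f$ are computed by an
analysis of fourfold sums. The polynomials are then averaged over many
stages to obtain norm convergence. Singularity is deduced from the
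disjointness of $T$ from all its higher powers, and the continuum is obtained
by inserting fictitious stages along almost disjoint sets. The later paper
\cite{R26} follows the same plan for singularity, but estimates the norms
through the overlaps of translates of a tower.

We keep Ryzhikov's lacunary constructions, his polynomials $Q_j$, and the
idea from \cite{R26} of looking at overlaps. The simplification comes from
the following observation. The difference $g_j$ between $Q_j(T)f$ and its
intended limit satisfies
\[
 \|g_j\|_\infty\le 2/r_j,\qquad \|g_j\|_1\le r_j\|f\|_1,
\]
where $r_j\to\infty$ is the number of columns. These two bounds already
force $g_j\to_w0$ in $L_2$. Thus one stage at a time suffices, and the proof
needs no averaging, no correlation sums, no disjointness of powers and no
Riesz products. Fictitious stages are not needed either, and one argument
gives the dissipativity of both squares and mixed products.

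\head{Applications.}
In \S5 we also recover the spectral multiplicities of mixing Gaussian and
Poisson suspensions found in \cite{R24}. In \S6, which is not used in the
main proof, we obtain the rigidity theorem \cite[Theorem~4.1]{R24} from the
same count.

\section{Auxiliary statements. Rank one constructions}

Let $\lambda$ be normalized Lebesgue measure on the unit circle $\T$. An
automorphism $T$ and the operator $g\mapsto g\circ T$ are denoted by the same
letter. If $\sigma$ is the spectral measure of a vector $f$, then
$Q(T)f\mapsto Q$ identifies the cyclic space of $f$ with $L_2(\sigma)$.

\begin{lemma}\label{sep}
Let $\sigma,\tau$ be finite measures on $\T$. If Laurent polynomials $Q_j$
tend weakly to $1$ in $L_2(\sigma)$ and weakly to $0$ in $L_2(\tau)$, then
$\sigma\perp\tau$.
\end{lemma}

\begin{proof}
The measure $\nu=\sigma\wedge\tau$ has a bounded density with respect to each
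of $\sigma$ and $\tau$. So $\int Q_j\,d\nu$ tends both to $\nu(\T)$ and to
$0$, whence $\nu=0$.
\end{proof}

\head{Rank one constructions.}
We use the coordinates of the $(C,F)$-model, see \cite{D}. The data are
heights $h_j$ and finite sets of positions $C_j\ni0$, $j\ge1$, with
$r_j=|C_j|\ge2$. The segments $\{c,\dots,c+h_j-1\}$, $c\in C_j$, must be
disjoint subsets of $\{0,\dots,h_{j+1}-1\}$.

The tower $X_j$ consists of $h_j$ intervals of equal length, called levels and
numbered from $0$. The map $T$ translates each level except the top one onto
the next. To form $X_{j+1}$, cut $X_j$ into $r_j$ equal columns labelled by
$c\in C_j$, put column $c$ on the levels $c,\dots,c+h_j-1$, and fill the
remaining levels with new intervals (spacers). The levels of $X_1$ have length
$1$. Up to a null set, which we discard, this defines an automorphism $T$ of
$X=\bigcup_jX_j$ with Lebesgue measure $\mu$.

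For $x\in X_j$, let $\ell_j(x)$ be the number of the level containing $x$, and
let the \emph{digit} $x_j\in C_j$ be the label of its column. Then
$\ell_{j+1}(x)=\ell_j(x)+x_j$. We shall use three facts.

\begin{itemize}
\item[(a)] On each level of $X_j$, the digits $x_j,x_{j+1},\dots$ are
independent and uniformly distributed.
\item[(b)] If $x\in X_j$ and $c\in C_j$, then $T^{c-x_j}x$ lies on the same
level of $X_j$ as $x$.
\item[(c)] If $x$ and $x'=T^nx$ both lie in $X_j$, then
\begin{equation}\label{orbit}
 n=\ell_j(x')-\ell_j(x)+\sum_{k\ge j}(x'_k-x_k),
\end{equation}
where only finitely many terms are nonzero.
\end{itemize}
The first two are immediate from the construction. For (c), note that for all
large $K$ the piece of orbit between $x$ and $x'$ runs vertically inside
$X_K$, so that $n=\ell_K(x')-\ell_K(x)$.

The next lemma is standard.

\begin{lemma}\label{cyc}
If the operator $T$ has no eigenvectors, then $f=\chi_{X_1}$ is cyclic.
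\end{lemma}

\begin{proof}
Let $e$ be the indicator of the base of $X_j$. Then $f=p(T)e$ for a nonzero
Laurent polynomial $p$. The spectral measure of $e$ has no atoms, so $p\ne0$
almost everywhere with respect to it. Hence $f$ and $e$ have the same cyclic
space. That space contains the indicators of all levels of $X_j$, and as $j$
varies these span a dense subspace of $L_2(\mu)$.
\end{proof}

\section{Sidon automorphisms and dissipativity of products}

A construction is called \emph{Sidon} \cite{R24} if, for all large $j$ and
$h_j<n\le h_{j+1}$, the set $X_j\cap T^nX_j$ lies in one column of $X_j$.

\head{The family.}
For $t\in[1,2)$, let $T_t$ be the construction with
\begin{equation}\label{family}
 h_j=10^{4^j},\qquad r_j=\lfloor 2^jt\rfloor,\qquad
 C_j=\{0\}\cup\{10^{\,r_j^2+i}:\ 0<i<r_j\}.
\end{equation}
We write $r_j(t)$ and $C_j(t)$ when the parameter matters. Since
$2^j\le r_j<2^{j+1}$, \emph{all elements of $C_j$ are divisible by $10h_j$ and
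are at most $h_{j+1}/10$}. So the data are admissible. A level of $X_j$ has
length $(r_1\cdots r_{j-1})^{-1}\ge2^{-j^2}$, and therefore $\mu(X)=\infty$.
If $s\ne t$, then for all large $j$ we have $r_j(s)\ne r_j(t)$, and hence
$C_j(s)\cap C_j(t)=\{0\}$.

All positions belong to the set $\{0,10,10^2,\dots\}$. There are no carries
when three of its elements are added, so
\begin{itemize}
\item[$(*)$] \emph{a sum of three positions determines the summands up to
order; in particular, a nonzero difference $a-b$ of positions determines $a$
and $b$.}
\end{itemize}

Let $[n]_j$ be the multiple of $10h_j$ nearest to $n$ (ties will not occur).
In \eqref{orbit} the sum is divisible by $10h_j$ and differs from $n$ by less
than $h_j$, so it equals $[n]_j$. Subtracting the same identity for $j+1$,
we get
\begin{equation}\label{jump}
 x'_j-x_j=[n]_j-[n]_{j+1}\qquad\text{whenever $x$ and $x'=T_t^nx$ lie in $X_j$.}
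\end{equation}
Thus the jump of a digit depends only on the time $n$, and not on $x$ or $t$.

If here $h_j<n\le h_{j+1}$, then $[n]_{j+1}=0$, while $[n]_j\ne0$ because
$|n-[n]_j|<h_j$. By $(*)$, the time $n$ then determines $x'_j$. So $T_t$ is
Sidon.

The proof of the next theorem is a pointwise form of the return estimate in
\cite[Theorem~3.1]{R24}; compare the conservativity criterion in \cite{LS}.

\begin{theorem}\label{diss}
For all $s,t\in[1,2)$, equal or not, the product $S=T_s\times T_t$ is
isomorphic to the shift $(u,v)\mapsto(u+1,v)$ of $\R^2$.
\end{theorem}

\begin{proof}
Let $X_j,Y_j$ be the towers of $T_s,T_t$, and let $\bar\mu$ be the product
measure on $X\times Y$. For a level $L$ of $X_j$, put
\[
 V_{j,L}=\{(x,y)\in L\times Y_j:\ x_k\ne y_k\text{ for all }k\ge j\}.
\]
This set is wandering. Indeed, suppose it contains $(x,y)$ and
$(x',y')=S^n(x,y)$. By \eqref{jump}, $x'_k-x_k=y'_k-y_k$ for all $k\ge j$.
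Since $x_k\ne y_k$, property $(*)$ forces these differences to vanish. Now
\eqref{orbit} gives $n=0$.

By (a), for $k\ge j$ the event $x_k=y_k$ has probability at most $2^{-k}$ in
$L\times Y_j$. By the Borel--Cantelli lemma, the countably many sets $V_{j,L}$
cover almost all of $X\times Y$. Also, for $j\ge2$,
\[
 \bar\mu(V_{j,L})\ge\tfrac12\,\bar\mu(L\times Y_j)\ge\tfrac12\,h_j4^{-j^2}
 \to\infty .
\]
Enumerate these sets, remove from each one the orbits of its predecessors,
and let $W$ be the union of what remains. Then
$X\times Y=\bigsqcup_{n\in\Z}S^nW$ mod $0$. Any wandering set $V$ satisfies
$\bar\mu(V)=\sum_n\bar\mu(S^nV\cap W)\le\bar\mu(W)$, so $\bar\mu(W)=\infty$.
Choose a measure space isomorphism of $W$ onto the strip $[0,1)\times\R$ and
extend it along orbits.
\end{proof}

\section{Weak limits of polynomials}

Following \cite{R24}, we attach to the positions of stage $j$ the polynomial
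\begin{equation}\label{Q}
 Q_j(z)=\frac1{r_j}\sum_{a,b\in C_j,\ a\ne b}z^{a-b}.
\end{equation}
We write $Q_{j,s}$ for the polynomial built from $C_j(s)$.

\begin{lemma}\label{count}
Let $T=T_t$, and let $A$ be a union of levels of its tower $X_j$. Let $N(x)$
be the number of ordered pairs $a\ne b$ in $C_j(s)$ such that $T^{a-b}x\in A$.

\textup{(i)} If $s=t$, then $N=r_j-1$ on $A$ and $N\le2$ outside $A$.

\textup{(ii)} If $C_j(s)\cap C_j(t)=\{0\}$, then $N\le1$ everywhere.
\end{lemma}

\begin{proof}
Suppose that $y=T^{a-b}x$ and $y'=T^{a'-b'}x$ lie in $A$, where $a,b,a',b'$
are any elements of $C_j(s)$. The time $(a'-b')-(a-b)$ from $y$ to $y'$ is
divisible by $10h_j$ and has modulus at most $h_{j+1}/5$. So \eqref{jump} gives
\begin{equation}\label{triple}
 a+b'+y'_j=a'+b+y_j .
\end{equation}
By $(*)$, the triples on the two sides coincide up to order.

(i) Let $x\in A$. Taking $a=b$, so that $y=x$, we see that a counted pair
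$(a',b')$ must have $b'=x_j$. Conversely, by (b), all $r_j-1$ such pairs are
counted.

Let $x\notin A$, and fix a counted pair $(a,b)$. Then $a\ne b$. Also
$a\ne y_j$, since otherwise $x=T^{b-y_j}y\in A$ by (b). So every counted pair
$(a',b')$ has $a'=a$ and $b'\in\{b,y_j\}$.

(ii) If one of $y_j,y'_j$ is nonzero, it does not belong to $C_j(s)$, so in
\eqref{triple} it can be matched only with the other. Hence $y_j=y'_j$ in all
cases, and $a-b=a'-b'$. By $(*)$, at most one pair is counted.
\end{proof}

The lemma is close to the overlap lemma in \S3 of the arXiv version of
\cite{R26}. There the translates are said to be disjoint outside the tower.
In fact two of them can meet, which affects only the constants.

\begin{theorem}\label{weak}
Let $f$ be the indicator of the first tower of $T_t$. Then, as $j\to\infty$,
\[
 Q_{j,t}(T_t)f\to_w f,\qquad Q_{j,s}(T_t)f\to_w0\quad(s\ne t).
\]
\end{theorem}

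\begin{proof}
Take $A=X_1$ and $r=r_j(s)$. Then $Q_{j,s}(T_t)f=N/r$ and
$\int N\,d\mu=r(r-1)\mu(A)$. Put $g_j=N/r-f$ if $s=t$, and $g_j=N/r$ if
$s\ne t$. For large $j$, Lemma~\ref{count} gives
\begin{equation}\label{bounds}
 \|g_j\|_\infty\le\frac2r,\qquad \|g_j\|_1\le r\mu(A),
 \qquad\text{and so}\qquad \|g_j\|_2^2\le2\mu(A).
\end{equation}
The first bound shows that $(g_j,g)\to0$ for all $g\in L_1\cap L_2$. The last
one extends this to all $g\in L_2$.
\end{proof}

\section{Spectral disjointness, tensor roots and suspensions}

\begin{theorem}\label{main}
The Sidon automorphisms $T_t$, $t\in[1,2)$, are mixing and have simple spectra.
Their spectral measures $\sigma_t$ are singular, and $\sigma_s\perp\sigma_t$
for $s\ne t$. Every product of finitely many of them, with at least two
factors and with repetitions allowed, is isomorphic to the planar shift. Thus
it is dissipative and has Lebesgue spectrum.

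In particular, the planar shift has a continuum of spectrally disjoint, and
hence spectrally non-isomorphic, tensor square roots.
\end{theorem}

\begin{proof}
For two factors, the statement on products is Theorem~\ref{diss}. For more
factors, multiply the set $W$ from its proof by the remaining spaces.

Since $T_t\otimes T_t$ has Lebesgue spectrum, we have
$(T_t^ng,g)^2=((T_t\otimes T_t)^n(g\otimes g),g\otimes g)\to0$ for each
$g\in L_2$. So $T_t$ is mixing, that is, $T_t^n\to_w0$, and it has no
eigenvectors. By Lemma~\ref{cyc}, the vector $f=\chi_{X_1}$ is cyclic. Let
$\sigma_t$ be its spectral measure.

By Theorem~\ref{weak}, the polynomials $Q_{j,s}$ tend weakly to $1$ in
$L_2(\sigma_s)$ and weakly to $0$ in $L_2(\sigma_t)$ for $t\ne s$. They also
tend weakly to $0$ in $L_2(\lambda)$, because their coefficients are $0$ or
$1/r_j(s)$ and their norms are less than $1$. Lemma~\ref{sep} gives
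$\sigma_s\perp\sigma_t$ and $\sigma_s\perp\lambda$.
\end{proof}

The maximal spectral type of $T_s\otimes T_t$ is $\sigma_s*\sigma_t$, so this
convolution is equivalent to $\lambda$. In particular
$\sigma_t*\sigma_t\perp\sigma_t$, and the group property fails for every $t$.

\head{Multiplicities of suspensions.}
We use the classical fact (see \cite{N}) that the Gaussian and Poisson
suspensions over an automorphism $S$ of an infinite measure space both induce,
on the orthogonal complement of the constants, an operator equivalent to
$\bigoplus_{n\ge1}S^{\odot n}$, the sum of the symmetric tensor powers. The
following consequence and its derivation are from \cite[Theorem~5.2]{R24}.

\begin{theorem}
For any set $M$ of positive integers, there are mixing Gaussian and Poisson
suspensions whose set of spectral multiplicities is $M\cup\{\infty\}$. The
component of infinite multiplicity is the Lebesgue one.
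\end{theorem}

\begin{proof}
If $M$ is empty, take the planar shift as $S$. Otherwise choose distinct
parameters $t_m$, $m\in M$, and let $S$ be the disjoint union, over $m\in M$,
of $m$ copies of $T_{t_m}$. By Theorem~\ref{main}, $S$ has singular spectrum
with multiplicity set $M$. Every $S^{\odot n}$ with $n\ge2$ has maximal
spectral type $\lambda$, so the sum of these operators has countable Lebesgue
spectrum. Mixing follows from $S^n\to_w0$.
\end{proof}

\section{Remarks on polynomial rigidity}

Consider a general rank one construction. Write
$C_j=\{0=c_1<\dots<c_{r_j}\}$ and $c_{r_j+1}=h_{j+1}$, and let
$s_j(i)=c_{i+1}-c_i-h_j$ be the numbers of spacers. The construction is
\emph{simple Sidon} \cite{R24} if $r_j\to\infty$ and, for some
$\psi(j)\to\infty$,
\[
 s_j(1)>\psi(j)h_j,\qquad s_j(i+1)>\psi(j)s_j(i)\quad(1\le i<r_j).
\]
Once $\psi(j)\ge2$, we have $s_j(i)\le c_{i+1}\le4s_j(i)$. So if the heights
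and nonzero positions of all stages are listed in increasing order, the ratio
of consecutive terms tends to infinity. This property takes the place of
decimal notation, and we recover Theorem~4.1 of \cite{R24} with its corollary.

\begin{theorem}
Let $T$ be simple Sidon, let $Q_j$ be given by \eqref{Q}, and put
$P_j=(Q_{j+1}+\dots+Q_{j+m(j)})/m(j)$, where $m(j)\to\infty$. For every $f$ in
the linear span of the indicators of levels,
\[
 \|P_j(T)f-f\|\to0,\qquad \|P_j(T^p)f\|\to0\quad(p=2,3,\dots).
\]
The spectrum of $T$ is singular.
\end{theorem}

\begin{proof}
Fix $p\ge1$ and a level $A$, and let $f=\chi_A$. Choose $J$ so that $A$ is a
union of levels of $X_J$ and all the above ratios, from $h_J$ on, are at least
$2p+2$. Consider a combination of the nonzero positions of stages $\ge J$ with
integer coefficients of modulus at most $2p+1$. Unless all coefficients
vanish, it has modulus at least $h_J$. Indeed, if $c$ is the largest position
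involved, the moduli of the lower terms together with $h_J$ add up to at most
$(2p+1)c\sum_{i\ge1}(2p+2)^{-i}=c$. In particular, $(*)$ holds for these
stages.

Suppose that $y=T^{p(a-b)}x$ and $y'=T^{p(a'-b')}x$ lie in $A$, where
$a,b\in C_j$, $a',b'\in C_k$ and $j,k\ge J$. Apply \eqref{orbit} at stage $J$.
By the preceding remark, every nonzero position has the same coefficient on
the two sides of
\begin{equation}\label{coef}
 p(a'-b')-p(a-b)=\sum_{i\ge J}(y'_i-y_i).
\end{equation}

Let $p\ge2$. The coefficients on the left are divisible by $p$ and those on the
right are $0$ or $\pm1$, so all of them vanish. Hence the sets $T^{p(b-a)}A$,
taken over all pairs $a\ne b$ of all stages $\ge J$, are disjoint. This gives
$\|P_j(T^p)f\|^2\le\|f\|^2/m(j)$ for $j\ge J$.

Let $p=1$. For $k=j$, equation \eqref{coef} yields \eqref{triple}. So the
proofs of Lemma~\ref{count}(i) and of \eqref{bounds} apply unchanged: the
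function $g_j=Q_j(T)f-f$ equals $-1/r_j$ on $A$, satisfies
$\|g_j\|^2\le2\|f\|^2$, and tends weakly to $0$. For $k\ne j$ and $a\ne b$,
equation \eqref{coef} yields $y'_j-y_j=b-a$. Then $y_j=a$, and $x\in A$ by
(b). Thus the functions $g_j$, $j\ge J$, have disjoint supports outside $A$,
and
\[
 \|P_j(T)f-f\|\le\Bigl(\max_{k>j}r_k^{-1}+\sqrt{2/m(j)}\Bigr)\|f\|\to0 .
\]

Finally, $Q_j(T)f\to_w f$, while $Q_j\to_w0$ in $L_2(\lambda)$ as in \S5. By
Lemma~\ref{sep}, the indicator of every level has a singular spectral measure.
These indicators span a dense subspace, so the spectrum of $T$ is singular.
\end{proof}

\noindent\textbf{Keywords:} rank one constructions, Sidon automorphisms, weak
limits, singular spectrum, dissipative products, tensor roots.

\end{document}
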